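\documentclass[11pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dW}{d_{\mathrm{Wass}}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of normal approximation\\ for exponential random graphs}
\author{Claude}
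\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Fang, Liu, Shao and Zhao proved a central limit theorem (CLT) for the number of
edges in subcritical exponential random graph models. Their error bound, in the
Wasserstein and Kolmogorov distances, is $O(n^{-1/4})$ in general and
$O(n^{-1/2})$ in Dobrushin's uniqueness region. We give a short proof of the
bound $O(n^{-1/2})$ in the whole subcritical region. The only results we quote
are the FKG inequality and the textbook bounds on solutions of Stein's equation.
In particular, we use no earlier theorem about the model, such as rapid mixing
or the functional inequalities derived from it. The argument passes through a
general CLT for ferromagnetic spin systems, and it also covers subgraph counts.

\section{Introduction}

Exponential random graph models (ERGMs) create dependence between the edges of a
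random network by weighting each graph according to the small subgraphs it
contains. They originate in the work of \citet{HL} and \citet{FS}. We study the
dense undirected model, with the conventions of \citet{FLSZ}.

Let $\I$ be the set of the $N=\binom n2$ two-element subsets of
$[n]=\{1,\dots,n\}$, and regard $y\in\{0,1\}^{\I}$ as a graph on $[n]$. For a
simple graph $H$, write $|\Hom(H,y)|$ for the number of injective maps from the
vertices of $H$ to $[n]$ that send edges of $H$ to edges of $y$. Fix simple
graphs $H_1,\dots,H_k$ without isolated vertices, where $H_j$ has $v_j$ vertices
and $e_j$ edges. The graph $H_1$ is a single edge, and $e_j\geq2$ for $j\geq2$.
Given $\beta_1\in\mathbb R$ and $\beta_2,\dots,\beta_k>0$, the ERGM is the random
graph $Y$ with
\begin{equation}\label{eq:ergm}
\P(Y=y)\propto e^{T(y)},\qquad
T(y)=\sum_{j=1}^k\beta_j\,n^{2-v_j}\,|\Hom(H_j,y)|.
\end{equation}
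Its behavior is governed by the functions
\[
\Psi(z)=\frac{e^z}{1+e^z},\qquad
\Phi(z)=\sum_{j=1}^k\beta_je_jz^{e_j-1},\qquad
\varphi(z)=\Psi(2\Phi(z)).
\]
The parameters are called subcritical if
\begin{equation}\label{eq:sub}
\varphi\text{ has exactly one fixed point }p\in(0,1),\quad\text{and}\quad
\lambda:=\varphi'(p)=2p(1-p)\Phi'(p)<1.
\end{equation}
Dobrushin's uniqueness region is defined by $\Phi'(1)<2$. It lies inside the
subcritical region, because $0\leq\varphi'\leq\Phi'(1)/2$ on $[0,1]$.

Under \eqref{eq:sub}, \citet{BBS} proved that the Glauber dynamics mixes rapidly,
and \citet{CD} showed that $Y$ has the same graphon limit as $G(n,p)$. Building on
the mixing result, \citet{RR} compared $Y$ with $G(n,p)$ quantitatively, and
\citet{GN} obtained a Poincar\'e inequality and Gaussian concentration. In
Dobrushin's region, \citet{SS} derived higher-order concentration from a
logarithmic Sobolev inequality.

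\citet{MX} proved a CLT for the number of edges in the two-star model. The general
subcritical case is Theorem~3.1 of \citet{FLSZ}, with rate $n^{-1/4}$, and with
rate $n^{-1/2}$ in Dobrushin's region. Their proof combines a Stein bound for
tilted product measures with Hoeffding decompositions and the results of
\citet{RR}, \citet{GN} and \citet{SS}. By a closer study of the dynamics,
\citet{Win} reached the rate $n^{-1/2+\varepsilon}$ and treated supercritical
parameters as well; see also \citet{MW}. The work closest to ours is that of
\citet{LLL}, who obtained the optimal rate $n^{-1}$. They start from a conditional
identity, apply Stein's equation twice, and control the remainders by a
Poincar\'e inequality and covariance estimates from the Glauber dynamics.

In this paper we prove the theorem of \citet{FLSZ} from first principles, with
rate $n^{-1/2}$ throughout the subcritical region (Theorem~\ref{thm:ergm}). The
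bound itself is contained in \citet{LLL}. Our contribution is a short proof that
needs none of the results above. Let $S$ be the number of edges, and let $Q$ be
the sum of the conditional probabilities of the edges given the rest of the graph.
A one-edge Stein identity reduces the CLT to showing that $Q-\lambda S$ has small
variance. Two observations, which replace the mixing theory, then finish the proof.
\begin{itemize}
\item Suppose that, in a typical graph, adding an edge raises $Q$ by at most a
constant smaller than one. Then the FKG inequality alone yields a Poincar\'e
inequality with a negligible additive error. No chain has to be followed from an
atypical starting point.
\item The mean-field equations for the conditional probabilities are a
contraction in $L^K$ when $K$ is large. This gives, in one step and with no
logarithmic loss, all the information we need about typical graphs.
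\end{itemize}
Remarks~\ref{rem:general} and~\ref{rem:meanfield} identify the earlier ideas on
which these steps draw.

Section~\ref{sec:general} states a CLT for general ferromagnetic spin systems, and
Section~\ref{sec:ergm} states the results for the ERGM. The proofs are in
Sections~\ref{sec:proofgeneral} and~\ref{sec:proofergm}.

\section{CLT for ferromagnetic spin systems}\label{sec:general}

Here $\I$ is any set of $N\geq2$ sites, $T$ is a real function on $\{0,1\}^{\I}$,
and $\P(Y=y)\propto e^{T(y)}$. Let $y^{(s,b)}$ be $y$ with its coordinate $s$ set
to $b$, and put
\[
\Delta_sg(y)=g(y^{(s,1)})-g(y^{(s,0)}),\qquad
\|\Delta g\|_\infty=\max_{s,y}|\Delta_sg(y)|.
\]
Inside expectations, covariances and $L^K$ norms $\|\cdot\|_K$, functions on
$\{0,1\}^{\I}$ are evaluated at $Y$. ``Increasing'' means nondecreasing in the
coordinatewise order. We assume that the system is ferromagnetic:
\begin{equation}\label{eq:ferro}
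\Delta_r\Delta_sT\geq0\qquad\text{for all }r,s\in\I.
\end{equation}
Define
\[
q_s(y)=\Psi(\Delta_sT(y)),\qquad
S(y)=\sum_{s\in\I}y_s,\qquad Q(y)=\sum_{s\in\I}q_s(y).
\]
Thus $q_s$ is the conditional probability that $Y_s=1$ given the other
coordinates. It is increasing and does not depend on $y_s$. Since
$g(y)=g(y^{(s,0)})+y_s\Delta_sg(y)$, conditioning on the other coordinates gives,
for every $g$,
\begin{equation}\label{eq:ibp}
\E[(Y_s-q_s)g]=\E[q_s(1-q_s)\Delta_sg]=\E[(1-Y_s)q_s\Delta_sg].
\end{equation}

Call $\Omega\subset\{0,1\}^{\I}$ \emph{order-convex} if $x,z\in\Omega$ and
$x\leq y\leq z$ imply $y\in\Omega$. Let $Z\sim N(0,1)$. The distances $\dW(W,Z)$
and $\dK(W,Z)$ are the suprema of $|\E\psi(W)-\E\psi(Z)|$ over $1$-Lipschitz
functions $\psi$ and over indicators $\psi=1_{(-\infty,x]}$, respectively.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:ferro}, and let $p\in(0,1)$ and $\lambda\in[0,1)$. Suppose that
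there is an order-convex set $\Omega$ such that
\begin{equation}\label{eq:omega}
\P(Y\notin\Omega)\leq N^{-8},\qquad
\Delta_sQ(y)\leq\frac{1+\lambda}2\quad\text{for all }y\in\Omega,\ s\in\I.
\end{equation}
Then every function $g$ satisfies
\begin{equation}\label{eq:poincare}
\Var(g)\leq C\sum_{s\in\I}\E(\Delta_sg)^2+CN^{-2}\|\Delta g\|_\infty^2.
\end{equation}
Moreover, with $\sigma^2=Np(1-p)/(1-\lambda)$ and $W=(S(Y)-\E S)/\sigma$,
\begin{equation}\label{eq:clt}
\dW(W,Z)+\dK(W,Z)\leq C\big(\delta_1+\delta_2+N^{-1/2}\big),
\end{equation}
where $\delta_1=\max_s\|q_s-p\|_1$ and $\delta_2=\max_s\|\Delta_sQ-\lambda\|_2$.
The constant $C$ depends only on $p$ and $\lambda$.
\end{theorem}

\begin{remark}\label{rem:general}
Inequality \eqref{eq:poincare} is a weak Poincar\'e inequality, and its deduction
from semigroup decay is in the spirit of \citet{RW}. For monotone dynamics,
\citet{Vol} derived variance inequalities from the decay of a spin
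autocorrelation. Applying FKG to $S\pm g$ is a device going back to
\citet{New}, and \citet{MW} use approximate FKG inequalities for ERGMs. The
particular point here is that FKG also supplies the decay, directly from
\eqref{eq:omega}. The passage from \eqref{eq:poincare} to \eqref{eq:clt} is the
familiar single-site form of Stein's method, as in \citet{CS} and \citet{LLL}. Our
version with inserted edges also appears, for sparse models, in \citet{LLLb}.
\end{remark}

\begin{example}[Curie--Weiss model]
Take $T=\beta(2S-N)^2/(2N)$ with $0<\beta<1$, and set $p=1/2$ and $\lambda=\beta$.
Then $q_s=\Psi\big(2\beta N^{-1}\sum_{r\neq s}(2y_r-1)\big)$, so
$\Delta_sQ\leq\beta$ and we may take $\Omega=\{0,1\}^{\I}$. Both $|q_s-p|$ and
$|\Delta_sQ-\lambda|$ are at most $C(|2S-N|+1)/N$. Since $\E S=N/2$ by symmetry
and $\Var(S)\leq CN$ by \eqref{eq:poincare}, the bound \eqref{eq:clt} gives the
known rate $N^{-1/2}$.
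\end{example}

\section{Normal approximation for ERGM}\label{sec:ergm}

We return to the model \eqref{eq:ergm}, with $n\geq2$ and with $p,\lambda$ as in
\eqref{eq:sub}. Set
\begin{equation}\label{eq:W}
W=\frac{S(Y)-\E S}{\sigma_n},\qquad
\sigma_n^2=\frac{Np(1-p)}{1-\lambda}
=\frac{Np(1-p)}{1-2\sum_{j=2}^k\beta_je_j(e_j-1)p^{e_j-1}(1-p)}.
\end{equation}
This is the normalization of \citet{FLSZ}. The next theorem, proved in
Section~\ref{sec:proofergm}, contains both assertions of their Theorem~3.1.

\begin{theorem}\label{thm:ergm}
If \eqref{eq:sub} holds, then
\[
\dW(W,Z)\leq\frac C{\sqrt n}\qquad\text{and}\qquad\dK(W,Z)\leq\frac C{\sqrt n},
\]
where $C$ depends only on $\beta_1,\dots,\beta_k$ and $H_1,\dots,H_k$.
\end{theorem}

\begin{remark}
We do not recover the optimal rate $n^{-1}$ of \citet{LLL}. Nor do we treat
negative values of $\beta_2,\dots,\beta_k$, as they do in certain regions, since
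our proof relies on monotonicity throughout.
\end{remark}

\begin{corollary}[CLT for subgraph counts]\label{cor:subgraph}
Assume \eqref{eq:sub}. Let $H$ be a fixed graph with $v_H$ vertices and $e_H\geq1$
edges, and put
\[
W_H=\frac{|\Hom(H,Y)|-\E|\Hom(H,Y)|}{2e_Hp^{e_H-1}n^{v_H-2}\sigma_n}.
\]
Then $\dW(W_H,Z)\leq C/\sqrt n$, where $C$ may also depend on $H$.
\end{corollary}

\begin{proof}
We may assume that $n$ is large. Take $v\geq v_H$ in Section~\ref{sec:proofergm},
where \eqref{eq:omega} is verified, and let
$g(y)=n^{2-v_H}|\Hom(H,y)|-2e_Hp^{e_H-1}S(y)$. By \eqref{eq:hom} and
\eqref{eq:zeta}, $|\Delta_sg|\leq C(\zeta_s+1/n)$. Lemma~\ref{lem:density} and
\eqref{eq:poincare} give $\Var(g)\leq Cn$. Hence $\|W_H-W\|_2\leq C/\sqrt n$, and
Theorem~\ref{thm:ergm} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proofgeneral}

We quote two classical facts.
\begin{enumerate}
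\item[(a)] Under \eqref{eq:ferro}, which is the FKG lattice condition,
$\Cov(g,h)\geq0$ for all increasing $g$ and $h$ \citep{FKG}.
\item[(b)] If $\psi$ is $1$-Lipschitz or the indicator of a half-line, then
Stein's equation $f'(w)-wf(w)=\psi(w)-\E\psi(Z)$ has an absolutely continuous
solution with $|f|\leq2$ and $|f'|\leq2$ \citep[Lemma~2.4]{CGS}.
\end{enumerate}

Let $\Pi_sg(y)=q_s(y)g(y^{(s,1)})+(1-q_s(y))g(y^{(s,0)})$. This is the conditional
expectation given all coordinates but $s$, so it is an orthogonal projection in
$L^2$. It maps increasing functions to increasing functions, because $q_s$ is
increasing. Put
\[
L=\sum_s(\Pi_s-\mathrm{Id}),\qquad
P_t=e^{tL}=e^{-Nt}\exp\Big(t\sum_s\Pi_s\Big),\qquad \gamma=\frac{1-\lambda}4.
\]
Then $-L$ is self-adjoint and positive semidefinite, and
\begin{equation}\label{eq:L}
LS=Q-S,\qquad \E[g\,(-Lg)]=\sum_s\E[q_s(1-q_s)(\Delta_sg)^2].
\end{equation}
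Expanding the exponential shows that the Markov operator $P_t$ also preserves
increasing functions.

\begin{lemma}\label{lem:decay}
For $t\geq0$, we have $c(t):=\Cov(S,P_tS)\leq N^2e^{-2\gamma t}+N^{-6}/\gamma$.
\end{lemma}

We first deduce the theorem from this lemma.

\step{Variance bound.}
By scaling, assume that $\|\Delta g\|_\infty\leq1$. Then $S+g$ and $S-g$ are
increasing, so (a) and the self-adjointness of $P_t$ give
\[
0\leq\Cov\big(S+g,P_t(S-g)\big)=c(t)-\Cov(g,P_tg).
\]
Every $x\geq0$ satisfies $1\leq x/\gamma+e^{(\gamma-x)t}$. Applying this to the
eigenvalues of $-L$ in the expansion of $g-\E g$, we get
\[
\Var(g)\leq\gamma^{-1}\E[g\,(-Lg)]+e^{\gamma t}\Cov(g,P_tg)
\leq\gamma^{-1}\sum_s\E(\Delta_sg)^2+e^{\gamma t}c(t).
\]
Choose $t$ so that $e^{\gamma t}=N^4$. By Lemma~\ref{lem:decay}, the last term is
at most $(1+1/\gamma)N^{-2}$. This proves \eqref{eq:poincare}.

\step{Wasserstein and Kolmogorov bounds.}
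Let $R=Q-\lambda S$ and $V=\sum_s(1-y_s)q_s$. Since $\|\Delta R\|_\infty\leq N$,
\eqref{eq:poincare} gives
\begin{equation}\label{eq:var}
\Var(S)\leq CN,\qquad\Var(R)\leq C(N\delta_2^2+1).
\end{equation}
We have $\E S=\E Q$, so $|\E S-Np|\leq N\delta_1$. As
$V-Np(1-p)=\sum_s(1-y_s)(q_s-p)+p(Np-S)$, it follows that
\begin{equation}\label{eq:V}
\E|V-Np(1-p)|\leq2N\delta_1+C\sqrt N.
\end{equation}

Let $f$ be as in (b). Put $\widetilde W=W+U/\sigma$, where $U$ is uniform on
$[0,1]$ and independent of $Y$. Changing $Y_s$ from $0$ to $1$ raises $W$ by
$1/\sigma$. Summing \eqref{eq:ibp} over $s$ therefore gives
\[
\E[(S-Q)f(W)]=\E\big[V\{f(W+1/\sigma)-f(W)\}\big]
=\sigma^{-1}\E[Vf'(\widetilde W)].
\]
Because $\E S=\E Q$, we have $S-Q=(1-\lambda)\sigma W-(R-\E R)$. Dividing by
$(1-\lambda)\sigma$, we obtain
\[
\E[Wf(W)]=\frac{\E[Vf'(\widetilde W)]}{Np(1-p)}
+\frac{\E[(R-\E R)f(W)]}{(1-\lambda)\sigma}.
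\]
Also $|\widetilde Wf(\widetilde W)-Wf(W)|\leq2(1+|W|)/\sigma$, and $\E|W|\leq C$ by
\eqref{eq:var}. Hence \eqref{eq:var} and \eqref{eq:V} yield
\[
|\E\psi(\widetilde W)-\E\psi(Z)|
=\big|\E[f'(\widetilde W)-\widetilde Wf(\widetilde W)]\big|
\leq C\big(\delta_1+\delta_2+N^{-1/2}\big).
\]
This is \eqref{eq:clt} for $\widetilde W$. Since $0\leq\widetilde W-W\leq1/\sigma$
and the density of $Z$ is less than one, replacing $\widetilde W$ by $W$ adds at
most $1/\sigma$ to either distance. \qed

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let $u=(1-2\gamma)S-Q$. Then $|u|\leq N$, and \eqref{eq:omega} says that
$\Delta_su\geq0$ on $\Omega$. If $x\leq z$ both lie in $\Omega$, we can pass from
$x$ to $z$ by raising one coordinate at a time, and order-convexity keeps this
path in $\Omega$. So $u(x)\leq u(z)$. Consequently
\[
\bar u(y)=\max\big(\{-N\}\cup\{u(x):x\in\Omega,\ x\leq y\}\big)
\]
agrees with $u$ on $\Omega$. It is increasing on the whole cube, and
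$|\bar u|\leq N$. The function $P_tS$ is increasing and takes values in $[0,N]$,
so by (a),
\[
\Cov(u,P_tS)\geq\Cov(u-\bar u,P_tS)\geq-2N^2\,\P(Y\notin\Omega)\geq-2N^{-6}.
\]
By \eqref{eq:L}, $LS=-2\gamma S-u$. Therefore
\[
c'(t)=\Cov(LS,P_tS)\leq-2\gamma c(t)+2N^{-6}.
\]
Integrating, with $c(0)\leq N^2$, proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:ergm}}\label{sec:proofergm}

We check the hypotheses of Theorem~\ref{thm:general} and show that $\delta_1$ and
$\delta_2$ are $O(n^{-1/2})$. Fix an integer $v\geq\max(3,v_1,\dots,v_k)$.
Constants $C$ depend only on the model and $v$, and constants $C_K$ may also
depend on $K$. Since $|W|\leq N/\sigma_n$, we may assume that $n$ is large.

\step{Step 1: Rooted densities.}
For $s\in\I$, let $\langle\cdot\rangle_s$ denote the average over all injections
$\iota:[v]\to[n]$ with $\{\iota(1),\iota(2)\}=s$. A \emph{pattern} is a set $F$ of
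two-element subsets of $[v]$ with $\{1,2\}\notin F$. Define
\[
t_{F,s}(x)=\Big\langle\prod_{a\in F}x_{\iota(a)}\Big\rangle_s,
\qquad x\in[0,1]^{\I}.
\]
Let $w_{rs}$ be the proportion of these injections for which $r=\iota(a)$ for some
pair $a\neq\{1,2\}$. Such an $r$ has an endpoint outside $s$, which must lie in
the image of $\iota$. Hence $w_{rs}\leq C/n$, and clearly $\sum_rw_{rs}\leq v^2$.
The pairs $\iota(a)$, $a\in F$, are distinct, so on $\{0,1\}^{\I}$,
\begin{equation}\label{eq:dt}
0\leq\Delta_rt_{F,s}\leq w_{rs},\qquad
\sum_r\Delta_rt_{F,s}=\sum_{a\in F}t_{F\setminus\{a\},s}.
\end{equation}

Let $H$ have $v_H\leq v$ vertices. For each edge $a$ of $H$, label the vertices by
distinct elements of $[v]$ so that $a=\{1,2\}$, and let $H-a$ be the pattern
formed by the other edges. Exactly $2(n-2)!/(n-v_H)!$ injections of the vertices of
$H$ into $[n]$ send $a$ to $s$. Thus
\begin{equation}\label{eq:hom}
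n^{2-v_H}\Delta_s|\Hom(H,y)|=2\kappa_H\sum_at_{H-a,s}(y),\qquad
\kappa_H=\frac{n^{2-v_H}(n-2)!}{(n-v_H)!}=1+O(1/n),
\end{equation}
where $a$ runs over the edges of $H$. It follows that
\begin{equation}\label{eq:dT}
\Delta_sT=2\beta_1+2\sum_{j=2}^k\beta_j\kappa_{H_j}\sum_at_{H_j-a,s}.
\end{equation}
If each $t_{F,s}$ in \eqref{eq:dT} is replaced by $z^{|F|}$, the right side
becomes $2\Phi(z)+O(1/n)$, uniformly in $z\in[0,1]$. By \eqref{eq:dt} and
\eqref{eq:dT},
\begin{equation}\label{eq:ddT}
0\leq\Delta_r\Delta_sT\leq Cw_{rs},\qquad0\leq\Delta_rq_s\leq C/n.
\end{equation}
In particular, \eqref{eq:ferro} holds.

\step{Step 2: Computing $q_s$ and $\Delta_sQ$.}
Put
\begin{equation}\label{eq:zeta}
\zeta_s(y)=\max_F\big|t_{F,s}(y)-p^{|F|}\big|,
\end{equation}
the maximum being over all patterns. From \eqref{eq:dT} and the identity in
\eqref{eq:dt},
\begin{equation}\label{eq:approx}
\big|\Delta_sT-2\Phi(p)\big|+\Big|\sum_r\Delta_r\Delta_sT-2\Phi'(p)\Big|
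\leq C(\zeta_s+1/n).
\end{equation}
Since $\Psi(2\Phi(p))=p$, this gives
\begin{equation}\label{eq:q}
|q_s-p|\leq C(\zeta_s+1/n).
\end{equation}
By the mean value theorem, $\Delta_sq_r=\Psi'(\xi)\Delta_r\Delta_sT$ for some $\xi$
within $C/n$ of $\Delta_rT$. As $\Psi'$ is Lipschitz and $\Psi'(2\Phi(p))=p(1-p)$,
\eqref{eq:approx} gives $|\Psi'(\xi)-p(1-p)|\leq C(\zeta_r+1/n)$. Sum over $r$, and
use \eqref{eq:ddT}, \eqref{eq:approx} and $\lambda=2p(1-p)\Phi'(p)$, to get
\begin{equation}\label{eq:dQ}
|\Delta_sQ-\lambda|\leq C\Big(\zeta_s+\sum_rw_{rs}\zeta_r+\frac1n\Big).
\end{equation}

\step{Step 3: Bounding $\delta_1,\delta_2$ and choosing $\Omega$.}
We need one probabilistic estimate, which is proved below.

\begin{lemma}\label{lem:density}
Under \eqref{eq:sub}, $\|\zeta_s\|_K\leq C_K/\sqrt n$ for all $K\geq1$ and
$s\in\I$.
\end{lemma}

With $K=2$, the lemma, \eqref{eq:q} and \eqref{eq:dQ} give
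$\delta_1+\delta_2\leq C/\sqrt n$. Next, let
\[
\Omega=\{y:\zeta_s(y)\leq\varepsilon\text{ for all }s\in\I\}.
\]
This set is order-convex, because it is defined by upper and lower bounds on the
increasing functions $t_{F,s}$. By \eqref{eq:dQ}, we can fix $\varepsilon>0$ so
that $\Delta_sQ\leq(1+\lambda)/2$ on $\Omega$ for large $n$. Markov's inequality
and the lemma with $K=38$ give $\P(Y\notin\Omega)\leq CNn^{-19}\leq N^{-8}$ for
large $n$. Thus \eqref{eq:omega} holds, and Theorem~\ref{thm:ergm} follows from
\eqref{eq:clt}. \qed

\medskip
To prove Lemma~\ref{lem:density}, we first replace the edge indicators by their
conditional probabilities $q(y)=(q_r(y))_{r\in\I}$.

\begin{lemma}\label{lem:replace}
Let $D_s(y)=\max_F|t_{F,s}(y)-t_{F,s}(q(y))|$. Then $\|D_s\|_K\leq C_K/\sqrt n$ for
every even $K\geq2$.
\end{lemma}

\begin{proof}
The number of patterns is bounded, so it suffices to treat
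$D(y)=t_{F,s}(y)-t_{F,s}(q(y))$ for one $F$. We have $|D|\leq1$, and
$\|\Delta D\|_\infty\leq C/n$ by \eqref{eq:dt} and \eqref{eq:ddT}. Fix $\iota$, and
list the distinct pairs $\iota(a)$, $a\in F$, as $r_1,\dots,r_m$. Then
\[
\prod_{l=1}^my_{r_l}-\prod_{l=1}^mq_{r_l}=\sum_{l=1}^m(y_{r_l}-q_{r_l})B_l,
\qquad B_l=\prod_{i<l}y_{r_i}\prod_{i>l}q_{r_i}.
\]
Here $0\leq B_l\leq1$, and $|\Delta_{r_l}B_l|\leq C/n$ by \eqref{eq:ddT}. Using
\eqref{eq:ibp}, and then the product rule and the mean value theorem, we find
\[
\big|\E[(Y_{r_l}-q_{r_l})B_lD^{K-1}]\big|
\leq\E\big|\Delta_{r_l}(B_lD^{K-1})\big|
\leq\frac{C_K}n\,\E(|D|+C/n)^{K-2}.
\]
Summing over $l$ and averaging over $\iota$ gives
\[
\|D\|_K^K=\E[D\cdot D^{K-1}]\leq\frac{C_K}n\big(\|D\|_K+C/n\big)^{K-2}.
\]
So either $\|D\|_K\leq C/n$ or $\|D\|_K^2\leq2^{K-2}C_K/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
The quotient $(\varphi(z)-p)/(z-p)$, given the value $\lambda<1$ at $z=p$, is
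continuous and nonnegative on $[0,1]$. It never equals $1$, since $p$ is the only
fixed point of $\varphi$ in $[0,1]$. Hence there is $\theta<1$ such that
\begin{equation}\label{eq:contract}
|\varphi(z)-p|\leq\theta|z-p|,\qquad z\in[0,1].
\end{equation}
It suffices to prove the lemma for even $K\geq v^2$ so large that
$\theta v^{2/K}<1$.

Let $M=\max_a|q_{\iota(a)}-p|$, where $a$ runs over all pairs in $[v]$, and put
\[
\rho_s=\langle M^K\rangle_s^{1/K},\qquad
p_-=\max(p-\rho_s,0),\qquad p_+=\min(p+\rho_s,1).
\]
These are functions of $y$. If $|F|=m\geq1$, then $m\leq K$, and the inequalities
of Jensen and Minkowski give
\[
p_-^m\leq\big\langle\max(p-M,0)^m\big\rangle_s\leq t_{F,s}(q(y))
\leq\big\langle(p+M)^m\big\rangle_s\leq(p+\rho_s)^m.
\]
Since also $t_{F,s}\leq1$, we conclude that
\begin{equation}\label{eq:sandwich}
p_-^{|F|}-D_s\leq t_{F,s}(y)\leq p_+^{|F|}+D_s.
\end{equation}
Insert these bounds in \eqref{eq:dT}, where the densities have positive
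coefficients, and apply the increasing Lipschitz function $\Psi$. This gives
\[
\varphi(p_-)-C(D_s+1/n)\leq q_s\leq\varphi(p_+)+C(D_s+1/n).
\]
By \eqref{eq:contract}, it follows that
\begin{equation}\label{eq:recursion}
|q_s-p|\leq\theta\rho_s+C(D_s+1/n).
\end{equation}

The law of $Y$ is invariant under permutations of the vertices, so
$\eta=\|q_s-p\|_K$ does not depend on $s$. Bounding the maximum in $M^K$ by a sum
gives $\|\rho_s\|_K\leq v^{2/K}\eta$. Now \eqref{eq:recursion} and
Lemma~\ref{lem:replace} show that
\[
\eta\leq\theta v^{2/K}\eta+C_K/\sqrt n.
\]
By the choice of $K$, both $\eta$ and $\|\rho_s\|_K$ are at most $C_K/\sqrt n$.
Finally, $\zeta_s\leq D_s+v^2\rho_s$ by \eqref{eq:sandwich}.
\end{proof}

\begin{remark}\label{rem:meanfield}
Lemma~\ref{lem:replace} uses the moment method of \citet{Cha}. \citet{CDey} applied
that method to obtain mean-field equations in the edge--triangle model, and
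\citet{BBS} compared rooted densities with the map $\varphi$ along the dynamics.
Those arguments take a maximum over all $N$ edges. Here the maximum $M$ involves at
most $v^2$ edges, so it costs only the factor $v^{2/K}$, which the contraction
\eqref{eq:contract} absorbs.
\end{remark}

\end{document}
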